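\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\hLie}{\widehat{\mathbf{Lie}}}
\newcommand{\LieGrpd}{\mathbf{LieGrpd}}
\newcommand{\LieAlg}{\mathbf{LieAlg}}
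\newcommand{\SingLieGrpd}{\mathbf{SingLieGrpd}}
\newcommand{\grpd}{\rightrightarrows}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\title{Lie's second theorem for singular Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Villatoro integrated every Lie algebroid by a kind of diffeological groupoid called a singular Lie groupoid, and left Lie's second theorem for these groupoids open. We prove that theorem. It follows that Lie algebroids are equivalent to source simply connected singular Lie groupoids. We also classify the source connected integrations of an arbitrary Lie algebroid.

We then show that this class of groupoids is canonical. Among diffeological groupoids of finite type, it is characterized by a dimension formula, and it is the largest class for which Lie's second theorem can hold. The main step is a diffeological version of Hilbert's fifth problem: every connected diffeological group of finite dimension is the quotient of a Lie group by a totally disconnected normal subgroup.
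\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Passing from a Lie groupoid to its Lie algebroid defines a functor
\[ \Lie \colon \LieGrpd \to \LieAlg . \]
For Lie groups, two classical theorems reverse this process. Lie's second theorem integrates morphisms whose domain comes from a simply connected group, and Lie's third theorem integrates objects. For groupoids the second theorem survives, with simple connectivity imposed on the source fibers \cite{MX00,MM02}, but the third does not \cite{AM85}. Crainic and Fernandes \cite{CF03} found the obstruction by studying the Ševera-Weinstein groupoid \( \Pi_1(A) \) of \( A \)-paths up to homotopy, which always exists but need not be a manifold.

Villatoro \cite{Vil23} recovered the third theorem by allowing the space of arrows to be a \emph{quasi-étale} diffeological space. Such a space is locally the quotient of a manifold by a rigid equivalence relation with totally disconnected classes. He called the resulting groupoids \emph{singular Lie groupoids}, extended \( \Lie \) to a functor
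\[ \hLie \colon \SingLieGrpd \to \LieAlg , \]
and showed that \( \Pi_1(A) \) is a singular Lie groupoid with Lie algebroid \( A \).

\subsection{Main question}
Those results are a partial answer to the following question from \cite[Section 1.1]{Vil23}, which we paraphrase.
\begin{question}
Can one enlarge the category of manifolds, together with its notion of simple connectivity, so that the Lie functor extends to groupoids whose arrows lie in the larger category, and so that Lie's second and third theorems both hold for the extension?
\end{question}
The part left open in \cite{Vil23} is the second theorem. There is also a matter of uniqueness. The axioms of a singular Lie groupoid were designed to make differentiation possible, and one may ask whether weaker axioms would give a larger theory.

\subsection{Our solution}
We answer the question affirmatively. Connectedness and simple connectivity are meant in the diffeological sense, which is the usual one for manifolds.

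\begin{theorem}\label{thm:lie2}
\begin{enumerate}[(a)]
\item For every Lie algebroid \( A \), the singular Lie groupoid \( \Pi_1(A) \) is source simply connected.
\item A singular Lie groupoid \( \CG \) is source simply connected if and only if
\[ \hLie \colon \Hom(\CG,\CH) \to \Hom(\hLie\,\CG, \hLie\,\CH) \]
is a bijection for every singular Lie groupoid \( \CH \).
\end{enumerate}
Consequently \( \Pi_1 \) is left adjoint to \( \hLie \), and \( \hLie \) restricts to an equivalence between source simply connected singular Lie groupoids and Lie algebroids.
\end{theorem}

We can also describe all other source connected integrations. Call a wide normal subgroupoid \( \CN \subseteq \Pi_1(A) \) \emph{admissible} if it consists of isotropy arrows, the source map \( \CN \to M \) is a local subduction, and each group \( \CN_x \) is totally disconnected.

\begin{theorem}\label{thm:classification}
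Suppose \( A \to M \) is a Lie algebroid. Up to isomorphisms inducing the identity on \( A \), the source connected singular Lie groupoids integrating \( A \) are exactly the quotients \( \Pi_1(A)/\CN \) with \( \CN \) admissible, and \( \CN \) is unique. The source fiber of \( \Pi_1(A)/\CN \) at \( x \) has fundamental group \( \CN_x \).

A morphism \( \phi \colon A \to B \) integrates to a homomorphism \( \Pi_1(A)/\CN \to \Pi_1(B)/\CN' \) if and only if \( \Pi_1(\phi)(\CN) \subseteq \CN' \), and the integration is then unique.
\end{theorem}

The remaining theorems address uniqueness. They use the dimension of a diffeological space in the sense of Iglesias-Zemmour \cite{IZ07}. For groups, all of the axioms of \cite{Vil23} follow from finite dimensionality.

\begin{theorem}\label{thm:hilbert}
A diffeological group is a singular Lie group if and only if it has finite dimension. In particular, the connected diffeological groups of finite dimension are exactly the quotients of connected Lie groups by totally disconnected normal subgroups.
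\end{theorem}

Say that a diffeological groupoid \( \CG \grpd M \) over a manifold has \emph{finite type} if its source map is a local subduction and every unit lies in the image of a local subduction from a manifold to \( \CG \). Nothing is assumed about the fibers of the latter maps.

\begin{theorem}\label{thm:recognition}
Suppose \( \CG \grpd M \) is a diffeological groupoid over a manifold, and let \( k \geq 0 \) be an integer. Then \( \CG \) is a singular Lie groupoid whose Lie algebroid has rank \( k \) if and only if it has finite type and
\[ \dim \CG = \dim M + k, \qquad \dim s\inv(x) = k \quad \text{for all } x \in M . \]
\end{theorem}

Finally, no other groupoid of finite type can be added to the theory without losing Lie's second theorem.

\begin{theorem}\label{thm:maximal}
Suppose \( \mathbf{S} \) is a full subcategory of the groupoids of finite type which contains \( \LieGrpd \). Suppose \( L \colon \mathbf{S} \to \LieAlg \) is a functor which extends \( \Lie \) and preserves base manifolds and base maps. Assume that
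\[ L \colon \Hom(\CK,\CG) \to \Hom(\Lie\,\CK, L\CG) \]
is a bijection whenever \( \CG \in \mathbf{S} \) and \( \CK \) is a source simply connected Lie groupoid. Then every object of \( \mathbf{S} \) is a singular Lie groupoid, and \( L \) is naturally isomorphic to \( \hLie|_{\mathbf{S}} \).
\end{theorem}

The finite type hypothesis cannot be removed from either of the last two theorems (Example~\ref{ex:pinched} and Remark~\ref{rem:sharp}). Like the question itself, our results concern groupoids whose space of objects is a manifold.

\subsection{Methods and outline}
Section~\ref{sec:background} fixes terminology and states the results that we quote.

In Section~\ref{sec:groups} we construct a quasi-étale chart on a finite dimensional diffeological group. The idea is to multiply an arbitrary plot by one of maximal dimension among those with totally disconnected fibers, and to examine the product at a generic point.

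Section~\ref{sec:finite.type} applies this to isotropy groups and proves Theorem~\ref{thm:recognition}. It also provides a criterion for recognizing singular Lie groupoids which is used in all later sections.

In Section~\ref{sec:weinstein} we show that \( \Pi_1(A) \) is the universal diffeological groupoid receiving a local homomorphism from a local integration of \( A \). The target in this statement is arbitrary. We use this freedom to lift plots of \( \Pi_1(A) \), by letting it act on a set of germs.

Section~\ref{sec:integration} constructs logarithmic derivatives of maps into source fibers and deduces Theorems~\ref{thm:lie2}, \ref{thm:classification} and~\ref{thm:hilbert}. Section~\ref{sec:maximal} proves Theorem~\ref{thm:maximal}.

\subsection{Related work}
The closest work is \cite{Vil23}, on which we build. Theorem~\ref{thm:lie2}(a) is asserted there without proof, and the second theorem is deferred. The description of integrations as quotients appears there for groups and for integrable algebroids \cite[Theorem 5.4, Lemmas 5.7 and 5.8]{Vil23}, with the same conditions on \( \CN \). The device of dividing two lifts to obtain a map into a totally disconnected fiber also comes from that article.

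Tseng and Zhu \cite{TZ06} integrate all Lie algebroids by stacky groupoids. In that setting the second theorem was proved by Zhu \cite{Zhu07} for source \( 2 \)-connected groupoids. Theorem~\ref{thm:lie2} needs no condition on \( \pi_2 \).

Fernandes and Michiels \cite{FM20} show that the associative completion of a local Lie groupoid is universal among topological groupoids, and identify it with \( \Pi_1(A) \) when the local groupoid is suitably shrunk. Our Theorem~\ref{thm:extension} is the diffeological counterpart of their results. Its proof is the classical monodromy argument. The comparison of paths in source fibers with \( A \)-paths follows the treatment of Lie groupoids in \cite{CF03}.

Theorem~\ref{thm:hilbert} is analogous to the theorem of Gleason and Palais \cite{GP57} that locally path connected topological groups of finite dimension are Lie groups. See Raźny \cite{Raz18} for Hilbert's fifth problem for transitive topological groupoids. These topological results do not apply here, since a group such as \( \RR/\QQ \) has the indiscrete topology.

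Groupoids of finite type are modeled on the holonomy groupoids of Androulidakis and Skandalis \cite{AS09}, and our charts play the role of their bisubmersions. Holonomy groupoids associated to non-integrable algebroids were recently constructed by Joshi and Villatoro \cite{JV26} and by Tribouillard and Zambon \cite{TrZ26}. A different, categorical approach to differentiating groupoids is due to Aintablian and Blohmann \cite{AB24}.

\section*{Notation}
Manifolds are finite dimensional, Hausdorff and second countable. Every groupoid \( \CG \grpd M \) has a manifold of objects, all of whose components have the same dimension. The product \( gh \) is defined when \( s(g) = t(h) \). We write \( \CG_x = s\inv(x) \), and \( \CG_x^x \) for the isotropy group. Homomorphisms of diffeological groupoids are smooth. In a pair groupoid \( P \times P \), the arrow \( (p,p') \) goes from \( p' \) to \( p \).

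\section{Diffeology and singular Lie groupoids}\label{sec:background}
Our reference for diffeology is \cite{IZ13}. Subsets carry the subset diffeology, quotients carry the quotient diffeology, and open sets are those of the D-topology. We call any smooth map from a manifold a plot, and its \emph{dimension} is that of its domain.

\subsection{Charts}
A smooth map \( \pi \colon Y \to X \) \emph{lifts plots at} \( y \) if every germ of a plot \( c \colon (U,u_0) \to (X,\pi(y)) \) equals \( \pi \circ \tilde c \) for some germ \( \tilde c \colon (U,u_0) \to (Y,y) \). It is a \emph{local subduction} if it lifts plots at every point. Local subductions are open. A smooth map to a manifold is a local subduction exactly when it has a local section through every point, so between manifolds the local subductions are the submersions. A space is \emph{totally disconnected} if all of its plots are locally constant.

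\begin{definition}
A \emph{chart} of \( X \) is a local subduction \( \pi \colon W \to X \) from a manifold. It is \emph{around} the points of its image. A plot \( \pi \colon W \to X \) is \emph{rigid at} \( w \) if every germ \( f \colon (W,w) \to (W,w) \) with \( \pi f = \pi \) is invertible. A chart is \emph{quasi-étale} if it has totally disconnected fibers and is rigid at every point. A space is \emph{quasi-étale} if it has a quasi-étale chart around each point.
\end{definition}
This agrees with \cite[Definition 3.1]{Vil23} by \cite[Lemma 3.22]{Vil23}. All three conditions on a quasi-étale chart are local on \( W \). The next lemma is a variant of \cite[Lemma 3.11]{Vil23}.

\begin{lemma}\label{lem:compare}
Suppose \( \pi \colon T \to X \) is a quasi-étale chart, \( \rho \colon W \to X \) is a chart, and \( \rho(w) = \pi(e) \). If \( \rho \) has totally disconnected fibers, or if \( \dim W \leq \dim T \), then \( \rho = \pi f \) for an invertible germ \( f \colon (W,w) \to (T,e) \). In particular \( \rho \) is quasi-étale near \( w \).
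\end{lemma}
\begin{proof}
Choose germs \( f \colon (W,w) \to (T,e) \) and \( f' \colon (T,e) \to (W,w) \) with \( \pi f = \rho \) and \( \rho f' = \pi \). By rigidity \( ff' \) is invertible, so \( f \) is a submersion at \( w \). Either hypothesis forces its fibers to be zero dimensional.
\end{proof}

\subsection{Dimension and homotopy}
The \emph{dimension} of \( X \) is the least \( n \) such that every plot of \( X \) locally factors through a plot of dimension at most \( n \), and is infinite if there is no such \( n \) \cite{IZ07}. Adding dummy variables, we may always factor through a plot of dimension exactly \( n \).

\begin{lemma}\label{lem:generic}
Suppose \( p \colon W \to X \) is a plot with totally disconnected fibers and \( p = q \circ f \), where \( f \) is a smooth map of manifolds. Then \( f \) is an immersion on a dense open set. In particular \( \dim W \leq \dim X \).
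\end{lemma}
\begin{proof}
The rank of \( f \) is locally constant on a dense open set. There the fibers of \( f \) are submanifolds. They are contained in fibers of \( p \), so they have dimension zero.
\end{proof}
Thus a space covered by \( n \)-dimensional charts with totally disconnected fibers has dimension \( n \).

A \emph{path} in \( X \) is a plot \( c \colon \RR \to X \), with ends \( c(0) \) and \( c(1) \). A \emph{homotopy} from \( c_0 \) to \( c_1 \) is a plot \( C \colon \RR^2 \to X \) with \( C(\cdot,i) = c_i \) for \( i = 0,1 \), such that \( C(0,\cdot) \) and \( C(1,\cdot) \) are constant. Connectedness, the fundamental group and simple connectivity are defined in terms of these. Simply connected spaces are connected by convention.

\subsection{Local Lie groupoids}
A \emph{local homomorphism} out of a local Lie groupoid is a smooth map which is defined near the units, is compatible with source, target and units, and is multiplicative on all composable pairs near the units. We identify local homomorphisms which agree near the units.

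\begin{theorem}[\cite{CF03,CMS20}]\label{thm:local}
The Lie functor is an equivalence from local Lie groupoids and local homomorphisms to Lie algebroids.
\end{theorem}

We write \( A^\circ \) for a local Lie groupoid integrating \( A \), and \( \phi^\circ \) for the local homomorphism integrating a morphism \( \phi \). Any finite list of groupoid identities holds in a neighborhood of the units, and we shrink \( A^\circ \) accordingly without further comment. Using a tubular neighborhood, we may assume that \( A^\circ \) is a fiberwise convex open neighborhood of the zero section of \( A \), with source map the bundle projection.

Differentiating \( (g,h) \mapsto gh\inv \) on the pair groupoid of the source fiber \( A^\circ_x \) gives a Lie algebroid morphism
\[ \omega \colon TA^\circ_x \to A , \]
the \emph{Maurer-Cartan form}. It is fiberwise invertible, invariant under right translations, and smooth in \( x \). For \( \phi \colon A \to B \), the Maurer-Cartan form of \( B^\circ \) pulls back along \( \phi^\circ \) to \( \phi \circ \omega \).

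\subsection{Singular Lie groupoids}
By \cite[Definition 4.1 and Theorem 3.21]{Vil23}, the definition of a singular Lie groupoid can be stated as follows.
\begin{definition}
A diffeological groupoid \( \CG \grpd M \) is a \emph{singular Lie groupoid} if \( s \) is a local subduction, and \( \CG \) and all of the fibers \( \CG_x \) are quasi-étale. A \emph{groupoid chart} is a quasi-étale chart \( \pi_\CG \colon A^\circ \to \CG \) which is a local homomorphism covering the identity of \( M \).
\end{definition}

We need the following results from \cite[Theorems 5.2, 5.3, 5.5 and 1.2]{Vil23}.
\begin{theorem}[Villatoro]\label{thm:villatoro}
\begin{enumerate}[(a)]
\item Every singular Lie groupoid \( \CG \) has a groupoid chart \( \pi_\CG \colon A^\circ \to \CG \), unique up to a unique isomorphism. One sets \( \hLie\,\CG = A \).
\item For each homomorphism \( F \colon \CG \to \CH \) there is a unique Lie algebroid morphism \( \phi \) with \( F \pi_\CG = \pi_\CH \phi^\circ \) near the units. One sets \( \hLie\,F = \phi \).
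\item Every Lie algebroid is isomorphic to \( \hLie\,\CG \) for some singular Lie groupoid \( \CG \).
\end{enumerate}
\end{theorem}

\section{Finite dimensional diffeological groups}\label{sec:groups}
Throughout this section \( G \) is a diffeological group of dimension \( n < \infty \). Our goal is the following.

\begin{proposition}\label{prop:group}
The group \( G \) has an \( n \)-dimensional quasi-étale chart around each of its points.
\end{proposition}

If \( n = 0 \), the inclusion of a point is such a chart. We therefore assume \( n \geq 1 \).

\subsection{A plot with totally disconnected fibers}
In a general diffeological space, the dimension may be attained only at exceptional points. Our first lemma rules this out for groups.

\begin{lemma}\label{lem:exists.plot}
There is an \( n \)-dimensional plot of \( G \) with totally disconnected fibers.
\end{lemma}
\begin{proof}
Let \( p \colon W \to G \) be a nonempty plot with totally disconnected fibers whose dimension \( d \) is as large as possible. Zero dimensional plots qualify, and \( d \leq n \) by Lemma~\ref{lem:generic}, so \( p \) exists. By the definition of \( n \) and a translation, there is a germ \( r \colon (V,0) \to (G,1) \) which does not factor through a plot of dimension less than \( n \).

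Put \( Q(w,u) = p(w)r(u) \). After shrinking \( W \), and shrinking \( V \) around \( 0 \), we can write
\[ Q(w,u)\, r(v) = q(F(w,u,v)) \qquad \text{on } W \times V \times V , \]
where \( q \) is a plot defined on an open subset of \( \RR^n \) and \( F = (F^1,\dots,F^n) \) is smooth. Let \( F_0 = F(\cdot,\cdot,0) \), so that \( Q = qF_0 \).

We claim that \( F_0 \) has rank at most \( d \) everywhere. If not, it is an immersion on some \( (d+1) \)-dimensional submanifold \( S \subseteq W \times V \). By maximality of \( d \), some fiber of \( Q|_S \) is not totally disconnected. So there is a curve \( \gamma \) in \( S \) with \( \gamma'(0) \neq 0 \) along which \( Q \) has a constant value \( g \). Then \( (F_0\gamma)'(0) \neq 0 \), and we may assume that its first coordinate is nonzero. The implicit function theorem gives a smooth function \( \tau(v) \), defined near \( 0 \) with \( \tau(0) = 0 \), such that \( F^1(\gamma(\tau(v)),v) \) is a constant \( b \). Therefore
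\[ r(v) = g\inv q\bigl(b,\, F^2(\gamma(\tau(v)),v), \dots, F^n(\gamma(\tau(v)),v)\bigr) . \]
This factors \( r \) through the \( (n-1) \)-dimensional plot \( g\inv q(b,\cdot) \), a contradiction.

On the other hand \( p = qF_0(\cdot,0) \), so by Lemma~\ref{lem:generic} the map \( F_0(\cdot,0) \) is an immersion at some point \( w_0 \). Hence \( F_0 \) has constant rank \( d \) near \( (w_0,0) \), and there \( Q \) factors through a \( d \)-dimensional plot. So does \( r = p(w_0)\inv Q(w_0,\cdot) \). We conclude that \( d = n \).
\end{proof}

\subsection{Lifting plots}
Next we show that a translate of such a plot lifts all plots at one point.

\begin{lemma}\label{lem:one.point}
There is an \( n \)-dimensional plot \( \pi \colon W \to G \) with totally disconnected fibers and a point \( e \in \pi\inv(1) \) at which \( \pi \) lifts plots.
\end{lemma}
\begin{proof}
Take \( p \colon W \to G \) from Lemma~\ref{lem:exists.plot}. For \( w \in W \), let \( p_w \) be the germ
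\[ p(w)\inv p \colon (W,w) \to (G,1) . \]
We first show that any germ \( c \colon (U,0) \to (G,1) \) factors through \( p_w \), preserving base points, for a dense set of \( w \).

Near any point \( (w_1,0) \) we have \( p(w)c(u) = q(F(w,u)) \) with \( q \) of dimension \( n \). By Lemma~\ref{lem:generic}, \( F(\cdot,0) \) is a local diffeomorphism at points \( w \) arbitrarily close to \( w_1 \). For such a \( w \) we have \( q = p \circ F(\cdot,0)\inv \) near \( F(w,0) \). Thus \( c = p_w \circ \tilde c \), where \( \tilde c(u) = F(\cdot,0)\inv(F(w,u)) \) and \( \tilde c(0) = w \).

Now apply this to the germ of \( (w,w') \mapsto p(w)\inv p(w') \) at a point \( (w_1,w_1) \) of the diagonal. We obtain a point \( e \in W \), a connected neighborhood \( W_1 \) of \( w_1 \), and a smooth map \( \ell \colon W_1 \times W_1 \to W \) with \( \ell(w_1,w_1) = e \) and
\[ p(w)\inv p(w') = \pi(\ell(w,w')), \qquad \text{where } \pi := p(e)\inv p . \]
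The plot \( w \mapsto \ell(w,w) \) lies in \( \pi\inv(1) \), so it is constantly \( e \). Hence for every \( w \in W_1 \) the germ \( p_w \) lifts to the germ \( \ell(w,\cdot) \colon (W,w) \to (W,e) \). Every germ of a plot at \( 1 \) factors through \( p_w \) for some \( w \in W_1 \), so \( \pi \) lifts plots at \( e \).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:group}}
Take \( \pi \) and \( e \) from Lemma~\ref{lem:one.point}. Choose germs \( \mu, \lambda \colon (W \times W,(e,e)) \to (W,e) \) with
\[ \pi\mu(w,w') = \pi(w)\pi(w'), \qquad \pi\lambda(w,w') = \pi(w)\inv\pi(w') . \]
Since the fibers of \( \pi \) are totally disconnected, \( \lambda(w,w) = e \) for \( w \) near \( e \).

We show that \( \pi \) is rigid at \( e \). Suppose \( f \colon (W,e) \to (W,e) \) satisfies \( \pi f = \pi \). The image under \( \pi \) of
\[ \mu\bigl(w, f(\lambda(w,w'))\bigr) \]
is \( \pi(w') \). So near \( (e,e) \) this expression is independent of \( w \). Call it \( h(w') \). As \( \pi h = \pi \), Lemma~\ref{lem:generic} gives points \( w \) arbitrarily close to \( e \) where \( T_w h \) is invertible. Differentiating with respect to \( w' \) at \( w' = w \) gives
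\[ T_w h = T_e\bigl(\mu(w,\cdot)\bigr) \circ T_e f \circ T_w\bigl(\lambda(w,\cdot)\bigr) . \]
Therefore \( T_e f \) is invertible.

In particular, \( \mu(\cdot,e) \) and \( \mu(e,\cdot) \) are invertible at \( e \). So for \( w \) near \( e \) the germ
\[ \mu(w,\cdot) \colon (W,e) \to (W,\mu(w,e)) \]
is invertible, and the points \( \mu(w,e) \) fill a neighborhood of \( e \). This germ covers left translation by \( \pi(w) \), which is a diffeomorphism of \( G \). Hence \( \pi \) lifts plots and is rigid at \( \mu(w,e) \). This shows that \( \pi \) is a quasi-étale chart near \( e \). Its translates are charts around the other points of \( G \). \qed

\section{Groupoids of finite type}\label{sec:finite.type}
Recall that \( \CG \grpd M \) has finite type if \( s \) is a local subduction and there is a chart around every unit. If \( \pi \colon W \to \CG \) is a chart, then \( s\pi \) and \( t\pi \) are submersions. In particular \( W_x := (s\pi)\inv(x) \) is a manifold, and \( \pi \) restricts to a chart \( W_x \to \CG_x \).

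\subsection{Source fibers}
Our first lemma moves charts from the units to arbitrary arrows.

\begin{lemma}\label{lem:translate}
Suppose \( s \) is a local subduction, \( g \in \CG \), and \( \pi \colon W \to \CG \) is a chart around \( 1_{t(g)} \). Then there is a chart of the same dimension around \( g \), whose fibers are totally disconnected if those of \( \pi \) are.
\end{lemma}
\begin{proof}
Let \( \sigma \) be a local section of \( s \) through \( g \). On the manifold
\[ W' = \{ (w,z) : s\pi(w) = t\sigma(z) \} \]
define \( \pi'(w,z) = \pi(w)\sigma(z) \). Lifting a plot \( c \) along \( \pi' \) is the same as lifting \( c \cdot \sigma(sc)\inv \) along \( \pi \). Each fiber of \( \pi' \) is diffeomorphic to a fiber of \( \pi \).
\end{proof}

\begin{proposition}\label{prop:fibers}
Suppose \( \CG \) has finite type. Then each \( \CG_x \) is quasi-étale, and all of its quasi-étale charts have dimension \( \dim \CG_x \).
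\end{proposition}
\begin{proof}
Through every arrow there is a local bisection, that is, a local section \( \beta \) of \( s \) for which \( t\beta \) is an open embedding. To find one, take a chart \( \pi \) around the arrow and a small submanifold of its domain complementary to the fibers of both \( s\pi \) and \( t\pi \). The left translations \( g \mapsto \beta(t(g))g \) are diffeomorphisms between open subsets of \( \CG_x \), and they carry any point to any other. By Lemma~\ref{lem:compare}, it is therefore enough to find one quasi-étale chart of \( \CG_x \) around \( 1_x \).

Let \( \pi \colon W \to \CG \) be a chart with \( \pi(e) = 1_x \), and put \( \rho = t\pi|_{W_x} \). Given \( w,w' \in W_x \), choose a left translation taking \( \pi(w) \) to \( \pi(w') \) and lift it to a germ \( f \colon (W_x,w) \to (W_x,w') \). Then \( \rho f = (t\beta)\rho \), so the rank of \( \rho \) at \( w \) is at most its rank at \( w' \). By symmetry, \( \rho \) has constant rank. After shrinking \( W_x \) around \( e \), the map \( \rho \) is a submersion onto a submanifold \( Z \subseteq M \) and has a section \( \sigma \) with \( \sigma(x) = e \).

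The restriction of \( \pi \) to the manifold \( \rho\inv(x) \) is a chart of \( \CG_x^x \) around \( 1_x \). Its translates cover \( \CG_x^x \), so this group has finite dimension. By Proposition~\ref{prop:group} it has a quasi-étale chart \( p \colon T \to \CG_x^x \) around \( 1_x \). Then \( \Id \times p \) is a quasi-étale chart of \( Z \times \CG_x^x \). Indeed, a germ which preserves it has the form \( (z,v) \mapsto (z,f_z(v)) \) with \( pf_z = p \), and so it is invertible at a fixed point.

Finally, consider the smooth injection
\[ Z \times \CG_x^x \to \CG_x, \qquad (z,h) \mapsto \pi\sigma(z)\,h . \]
On the open set \( \CO = \pi(W_x) \) the map \( t \colon \CO \to Z \) is smooth, because plots of \( \CO \) lift locally to \( W_x \). So over \( \CO \) the injection has the smooth inverse \( g \mapsto (t(g), \pi\sigma(t(g))\inv g) \). Thus \( \CO \) is diffeomorphic to an open subset of \( Z \times \CG_x^x \), and we are done.
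\end{proof}

\subsection{Recognizing singular Lie groupoids}
We can now remove the rigidity axiom, and the condition on source fibers, from the definition of a singular Lie groupoid.

\begin{proposition}\label{prop:criterion}
Suppose \( s \colon \CG \to M \) is a local subduction and around each unit there is a chart with totally disconnected fibers. Then \( \CG \) is a singular Lie groupoid.
\end{proposition}
\begin{proof}
The source fibers are quasi-étale by Proposition~\ref{prop:fibers}. By Lemma~\ref{lem:translate}, around every arrow there is a chart \( \pi \colon W \to \CG \) with totally disconnected fibers. By Lemma~\ref{lem:compare}, each restriction \( W_x \to \CG_x \) is quasi-étale. A germ \( f \colon (W,w) \to (W,w) \) with \( \pi f = \pi \) preserves the submersion \( s\pi \) and is invertible on the fiber \( W_x \) through \( w \). Hence it is invertible, and \( \pi \) is quasi-étale.
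\end{proof}

We will mostly use the following form of this criterion. It sharpens \cite[Theorem 7.9]{Vil23}.

\begin{lemma}\label{lem:groupoid.chart}
Suppose \( s \colon \CG \to M \) is a local subduction and \( \pi \colon A^\circ \to \CG \) is a local homomorphism covering the identity. Assume that \( \pi \) lifts plots at the units and has totally disconnected fibers. Then \( \CG \) is a singular Lie groupoid and, near the units, \( \pi \) is a groupoid chart.
\end{lemma}
\begin{proof}
Suppose \( g \) is near the units and \( c \) is a germ of a plot with \( c(u_0) = \pi(g) \). Choose a germ \( k \) in \( A^\circ \) with \( k(u_0) = g \) and \( sk = sc \). The value of \( c \cdot \pi(k)\inv \) at \( u_0 \) is a unit, so this germ equals \( \pi(l) \) with \( l(u_0) \) a unit. The product \( lk \) is a lift of \( c \) through \( g \). Thus \( \pi \) is a chart near the units. Now apply Proposition~\ref{prop:criterion} and Lemma~\ref{lem:compare}.
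\end{proof}

\subsection{Proof of Theorem~\ref{thm:recognition}}
Put \( m = \dim M \). Suppose first that \( \CG \) is a singular Lie groupoid whose algebroid has rank \( k \). A groupoid chart has dimension \( m+k \), and \( \CG \) has finite type. By Lemma~\ref{lem:translate}, \( \CG \) is covered by \( (m+k) \)-dimensional charts with totally disconnected fibers. Their restrictions to source fibers have dimension \( k \). The two formulas follow from Lemma~\ref{lem:generic}.

Conversely, suppose \( \CG \) has finite type and the formulas hold. Let \( \pi \colon W \to \CG \) be a chart with \( \pi(e) = 1_x \). Near \( e \) we can write \( \pi = qF \), where \( q \colon W' \to \CG \) is a plot of dimension \( m+k \). Since \( s\pi \) is a submersion, so is \( sq \) near \( e' = F(e) \). We may therefore assume that the sets \( W'_y = (sq)\inv(y) \) are \( k \)-dimensional manifolds.

By Proposition~\ref{prop:fibers} there is a \( k \)-dimensional quasi-étale chart \( p \colon T \to \CG_x \) with \( p(e'') = 1_x \) for some \( e'' \). Choose germs
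\[ \alpha \colon (T,e'') \to (W_x,e), \qquad \beta \colon (W'_x,e') \to (T,e'') \]
with \( \pi\alpha = p \) and \( p\beta = q \). By rigidity, \( \beta F \alpha \) is invertible. Since \( \dim W'_x = \dim T \), it follows that \( F|_{W_x} \colon W_x \to W'_x \) is a submersion at \( e \). As \( F \) commutes with the submersions to \( M \), it is itself a submersion at \( e \).

Shrinking \( W \) and \( W' \), we may assume that \( F \) is a surjective submersion. Then \( q \) is a chart, since plots can be lifted along \( \pi \) and pushed forward by \( F \). Each \( W'_y \to \CG_y \) is a \( k \)-dimensional chart. By Proposition~\ref{prop:fibers} and Lemma~\ref{lem:compare}, it has totally disconnected fibers. Hence so does \( q \), and \( \CG \) is a singular Lie groupoid by Proposition~\ref{prop:criterion}. Its algebroid has rank \( k \) by the first paragraph. \qed

\subsection{Examples}
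For transitive groupoids, as for groups, finite dimension is enough.

\begin{proposition}
Suppose \( \CG \grpd M \) is a diffeological groupoid of finite dimension and \( (t,s) \colon \CG \to M \times M \) is a subduction. Then \( \CG \) is a singular Lie groupoid.
\end{proposition}
\begin{proof}
Fix \( x \in M \). Lifting \( z \mapsto (z,x) \) and translating on the right, we find a neighborhood \( M' \) of \( x \) and a section \( \sigma \colon M' \to \CG_x \) of \( t \) with \( \sigma(x) = 1_x \). For \( g \in \CG_x \), the map \( z \mapsto g\sigma(z)\inv \) is a local section of \( s \) through \( g \). So \( s \) is a local subduction. The map
\[ g \mapsto \bigl(t(g),\ \sigma(t(g))\inv g\, \sigma(s(g)),\ s(g)\bigr) \]
is a diffeomorphism from the open set \( \CG|_{M'} \) to \( M' \times \CG_x^x \times M' \). Thus \( \CG_x^x \) is a smooth retract of an open subset of \( \CG \), and has finite dimension. Proposition~\ref{prop:group} now gives a chart around \( 1_x \) with totally disconnected fibers, and Proposition~\ref{prop:criterion} applies.
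\end{proof}

In general, neither hypothesis of Theorem~\ref{thm:recognition} implies the other.

\begin{example}
Regard \( \RR \times \RR \) as a bundle of additive groups over the first factor, and collapse every fiber except the one over \( 0 \) to a point. The quotient map is a chart, so the quotient \( \CG \) has finite type. However, \( \dim \CG_0 = 1 \) while \( \dim \CG_x = 0 \) for \( x \neq 0 \).
\end{example}

\begin{example}\label{ex:pinched}
Let \( \CG \) be obtained from the bundle of groups \( \RR \times \ZZ_2 \to \RR \) by collapsing the fiber over \( 0 \). Its diffeology is generated by two sections \( \sigma_0 \) and \( \sigma_1 \), which agree only at \( 0 \). The source map is a local subduction, \( \dim \CG = 1 \), and the source fibers have dimension zero. So the formulas of Theorem~\ref{thm:recognition} hold with \( k = 0 \). But a plot through \( 1_0 \) locally factors through one of the \( \sigma_i \), and then the other one does not lift to it. Hence there is no chart around \( 1_0 \), and \( \CG \) is not a singular Lie groupoid.
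\end{example}

\section{The Ševera-Weinstein groupoid}\label{sec:weinstein}
Throughout this section \( A \to M \) is a Lie algebroid.

\subsection{The fundamental groupoid construction}
A \emph{convex domain} is a nonempty convex open subset \( P \) of a finite dimensional vector space. Given a Lie algebroid morphism \( \theta \colon TP \to A \) and a smooth map \( f \colon P' \to P \), we write \( f^*\theta = \theta \circ Tf \). A smooth family of such morphisms \( \theta_u \), for \( u \in U \), is the same as a single morphism out of the Lie algebroid of the Lie groupoid \( U \times P \times P \grpd U \times P \).

An \emph{\( A \)-path} is a morphism \( a \colon T\RR \to A \). Its source and target are the values of its base map at \( 0 \) and \( 1 \). A \emph{homotopy} from \( a_0 \) to \( a_1 \) is a morphism \( h \colon T\RR^2 \to A \) whose pullback to \( \RR \times \{i\} \) is \( a_i \) and whose pullback to \( \{i\} \times \RR \) is zero, for \( i = 0,1 \). The homotopy classes form the groupoid \( \Pi_1(A) \grpd M \), in which paths are multiplied by reparametrizing and concatenating them \cite{CF03}. Its plots are the maps which are locally of the form \( u \mapsto [a_u] \) for a smooth family \( a_u \). Concatenation and reversal preserve smooth families, so \( \Pi_1(A) \) is a diffeological groupoid. A morphism \( \phi \colon A \to B \) induces the homomorphism \( \Pi_1(\phi)[a] = [\phi \circ a] \).

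\begin{remark}
We use smooth paths, as in \cite[Definition 7.2]{Vil23}. Replacing \( [0,1] \) by \( \RR \) is harmless, by reparametrization. The proofs in \cite{CF03,Vil23} pass to paths of class \( C^1 \) in order to work on a Banach manifold. To avoid comparing the two conventions, we check directly that our \( \Pi_1(A) \) is a singular Lie groupoid.
\end{remark}

Given \( \theta \colon TP \to A \) on a convex domain and \( p,p' \in P \), define
\[ \int_{p'}^{p} \theta := [c^*\theta] \in \Pi_1(A) , \]
where \( c \) is any path in \( P \) from \( p' \) to \( p \). By convexity, this does not depend on \( c \). It defines a homomorphism \( P \times P \to \Pi_1(A) \) which is smooth in families and compatible with pullbacks. Every composable pair in \( \Pi_1(A) \) has the form \( (\int_1^2 b, \int_0^1 b) \) for a single \( A \)-path \( b \).

\begin{lemma}\label{lem:rule}
Suppose \( \CH \) is a diffeological groupoid. Suppose that to each morphism \( \theta \colon TP \to A \) on a convex domain we assign a map of groupoids \( \widehat\theta \colon P \times P \to \CH \), in such a way that:
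\begin{enumerate}[(i)]
\item \( \widehat{f^*\theta} = \widehat\theta \circ (f \times f) \) for all smooth maps \( f \) of convex domains;
\item \( u \mapsto \widehat{a_u}(1,0) \) is smooth for every smooth family of \( A \)-paths.
\end{enumerate}
Then there is a homomorphism \( \Psi \colon \Pi_1(A) \to \CH \) with \( \Psi(\int_{p'}^p \theta) = \widehat\theta(p,p') \).
\end{lemma}
\begin{proof}
Set \( \Psi[a] = \widehat a(1,0) \). A zero path is pulled back from a point, so by (i) it is sent to a unit. If \( h \) is a homotopy from \( a_0 \) to \( a_1 \), then computing \( \widehat h((1,1),(0,0)) \) along the two ways around the unit square gives \( \widehat{a_0}(1,0) = \widehat{a_1}(1,0) \). So \( \Psi \) is well defined. The stated formula follows from (i). Applying it to \( \int_1^2 b \), \( \int_0^1 b \) and \( \int_0^2 b \) shows that \( \Psi \) is multiplicative. It is smooth by (ii).
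\end{proof}

\subsection{Extending local homomorphisms}
Using the Maurer-Cartan form, define
\[ \kappa \colon A^\circ \to \Pi_1(A), \qquad \kappa(g) = \int_{1_x}^{g} \omega \quad \text{for } g \in A^\circ_x . \]
Integrating along rays shows that \( \kappa \) is smooth. By right invariance, \( \int_h^{gh} \omega = \kappa(g) \) for \( g \) and \( h \) near the units, so \( \kappa \) is a local homomorphism. For any smooth map \( l \colon P \to A^\circ_x \) we have
\begin{equation}\label{eq:pullback}
\int_{p'}^{p} l^*\omega = \kappa(l(p))\,\kappa(l(p'))\inv .
\end{equation}

By Theorem~\ref{thm:local}, a smooth family \( \theta_u \colon TP \to A \) integrates to a smooth family of local homomorphisms \( \theta_u^\circ \) from \( P \times P \) to \( A^\circ \). The map \( l = \theta_u^\circ(\cdot,p') \) sends \( p' \) to a unit and satisfies \( l^*\omega = \theta_u \) near \( p' \). Therefore
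\begin{equation}\label{eq:short}
\int_{p'}^{p} \theta_u = \kappa(\theta_u^\circ(p,p'))
\end{equation}
for all \( (u,p,p') \) in a neighborhood of the set where \( p = p' \).

\begin{lemma}\label{lem:factor}
Suppose \( \CV \subseteq A^\circ \) is a neighborhood of the units. Every germ of a plot of \( \Pi_1(A) \) is a product \( \kappa(k_n) \cdots \kappa(k_1) \), where the \( k_j \) are germs of plots of \( \CV \). Moreover, \( s \colon \Pi_1(A) \to M \) is a local subduction.
\end{lemma}
\begin{proof}
Write the germ as \( u \mapsto [a_u] \) near \( u_0 \). By compactness there is a subdivision \( 0 = \tau_0 < \dots < \tau_n = 1 \) such that, for \( u \) near \( u_0 \), the arrows \( k_j(u) = a_u^\circ(\tau_j,\tau_{j-1}) \) lie in \( \CV \) and satisfy \eqref{eq:short}. This gives the factorization.

In particular, any arrow is a product \( \kappa(g_n) \cdots \kappa(g_1) \). Choose a local section \( k_1 \) of the source map of \( A^\circ \) through \( g_1 \), and then germs \( k_j \) through \( g_j \) with \( sk_j = tk_{j-1} \). The product of the \( \kappa(k_j) \) is a local section of \( s \) through the given arrow.
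\end{proof}

\begin{theorem}\label{thm:extension}
Suppose \( \CH \) is any diffeological groupoid and \( \psi \colon A^\circ \to \CH \) is a local homomorphism. There is a unique homomorphism \( \Psi \colon \Pi_1(A) \to \CH \) with \( \Psi\kappa = \psi \) near the units.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:factor}. For existence, let \( \theta \colon TP \to A \) be a morphism on a convex domain and put \( \chi = \psi\theta^\circ \). We can cover \( P \) by convex open sets \( V \) on which
\[ \chi(p,p')\chi(p',p'') = \chi(p,p'') \qquad \text{for all } p,p',p'' \in V . \]
For arbitrary \( p,p' \in P \), subdivide the segment from \( p' \) to \( p \) into pieces which each lie in some \( V \), and let \( \widehat\theta(p,p') \) be the product of the values of \( \chi \) on the pieces. Refining the subdivision does not change this product. Cutting a triangle into small triangles, each contained in some \( V \), shows that \( \widehat\theta \) is multiplicative. It is the only map of groupoids \( P \times P \to \CH \) which agrees with \( \chi \) near the diagonal.

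This uniqueness gives condition (i) of Lemma~\ref{lem:rule}. For condition (ii), a single subdivision of \( [0,1] \) works for all \( u \) near a given \( u_0 \). Then \( \widehat{a_u}(1,0) \) is the product of the smooth maps \( \psi(a_u^\circ(\tau_j,\tau_{j-1})) \). So we obtain a homomorphism \( \Psi \).

Finally, shrink \( A^\circ \) so that its source fibers are convex and \( \psi(gh\inv) = \psi(g)\psi(h)\inv \) whenever \( s(g) = s(h) \). On \( A^\circ_x \) we have \( \omega^\circ(g,h) = gh\inv \), and therefore \( \widehat\omega(g,h) = \psi(g)\psi(h)\inv \). Taking \( h = 1_x \) gives \( \Psi\kappa(g) = \psi(g) \).
\end{proof}

\subsection{A groupoid chart}
A plot of \( \Pi_1(A) \) through a unit is represented by a family of paths, one of which is null-homotopic but possibly very long. We must show that such a plot nevertheless lifts to \( A^\circ \). In \cite[Lemma 7.5]{Vil23} this is done with the holonomy of a Banach foliation. Here we deduce it from Theorem~\ref{thm:extension}.

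\begin{lemma}\label{lem:kappa.lifts}
The map \( \kappa \) lifts plots at the units.
\end{lemma}
\begin{proof}
Fix a Euclidean open set \( U \) and \( u_0 \in U \). All germs below are germs of plots at \( u_0 \). For germs \( c,c' \) in \( \Pi_1(A) \), write \( c \approx c' \) if \( c' = \kappa(l)c \) for a germ \( l \) in \( A^\circ \) with \( l(u_0) \) a unit. This is an equivalence relation because \( \kappa \) is a local homomorphism. Denote the class of \( c \) by \( \langle c \rangle \), and let \( E_y \) be the set of classes with \( tc(u_0) = y \).

Suppose \( g \in A^\circ \) is near the units and \( \langle c \rangle \in E_{s(g)} \). Choose a germ \( k \) in \( A^\circ \) with \( k(u_0) = g \) and \( sk = tc \), and set
\[ g \cdot \langle c \rangle := \langle \kappa(k)c \rangle \in E_{t(g)} . \]
To see that this is well defined, let \( c' = \kappa(l)c \) be another representative and let \( k' \) be a choice for \( c' \). Then
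\[ \kappa(k')c' = \kappa\bigl((k'l)k\inv\bigr)\,\kappa(k)c , \]
and the value of \( (k'l)k\inv \) at \( u_0 \) is the unit \( gg\inv \). Units act trivially, and \( g \cdot (h \cdot \langle c \rangle) = (gh) \cdot \langle c \rangle \) for composable \( g,h \) near the units. In particular, \( g \) acts by a bijection.

Let \( \CH \grpd M \) be the groupoid whose arrows from \( y \) to \( z \) are the bijections \( E_y \to E_z \). Declare a map into \( \CH \) to be a plot whenever its source and target are smooth. We have just defined a local homomorphism \( A^\circ \to \CH \). By Theorem~\ref{thm:extension} it extends to an action of \( \Pi_1(A) \), with \( \kappa(g) \) acting as \( g \) for all \( g \) in some neighborhood \( \CV \) of the units.

Now take any germ \( c \), and write \( c = \kappa(k_n) \cdots \kappa(k_1) \) with the \( k_j \) in \( \CV \), as in Lemma~\ref{lem:factor}. If \( 1_{sc} \) denotes the germ \( u \mapsto 1_{sc(u)} \), then
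\[ \langle c \rangle = k_n(u_0) \cdot \bigl( \cdots ( k_1(u_0) \cdot \langle 1_{sc} \rangle ) \bigr) = c(u_0) \cdot \langle 1_{sc} \rangle . \]
When \( c(u_0) \) is a unit, this says that \( c \approx 1_{sc} \). That is, \( c = \kappa(l) \) with \( l(u_0) \) a unit.
\end{proof}

\begin{proposition}\label{prop:weinstein}
The groupoid \( \Pi_1(A) \) is a singular Lie groupoid with groupoid chart \( \kappa \). Hence \( \hLie\,\Pi_1(A) = A \), and \( \hLie\,\Pi_1(\phi) = \phi \) for every morphism \( \phi \).
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:villatoro}, there is a singular Lie groupoid \( \CG \) with a groupoid chart \( \pi_\CG \colon A^\circ \to \CG \). By Theorem~\ref{thm:extension}, \( \pi_\CG \) factors through \( \kappa \) near the units. So there the fibers of \( \kappa \) are totally disconnected. The other hypotheses of Lemma~\ref{lem:groupoid.chart} are supplied by Lemmas~\ref{lem:factor} and~\ref{lem:kappa.lifts}. Naturality of the Maurer-Cartan form gives \( \Pi_1(\phi)\kappa = \kappa\phi^\circ \) near the units, which is the last claim.
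\end{proof}

\section{Integration}\label{sec:integration}
Suppose \( \CG \grpd M \) is a singular Lie groupoid with Lie algebroid \( A \) and groupoid chart \( \pi \colon A^\circ \to \CG \). Theorem~\ref{thm:extension} provides a unique homomorphism
\[ \eps \colon \Pi_1(A) \to \CG \qquad \text{with } \eps\kappa = \pi \text{ near the units.} \]
It covers the identity of \( M \) and satisfies \( \hLie\,\eps = \Id_A \). We will identify it with the universal covering of each source fiber.

\subsection{Logarithmic derivatives}
The source fibers of \( \CG \) need not be manifolds, but maps into them can still be differentiated.

\begin{lemma}\label{lem:derivative}
Suppose \( P \) is a convex domain and \( c \colon P \to \CG_x \) is smooth. There is a unique Lie algebroid morphism \( Dc \colon TP \to A \) such that
\begin{equation}\label{eq:ftc}
\eps\left( \int_{p'}^{p} Dc \right) = c(p)\,c(p')\inv \qquad \text{for all } p,p' \in P .
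\end{equation}
\end{lemma}
\begin{proof}
Suppose \( \theta_1 \) and \( \theta_2 \) both satisfy \eqref{eq:ftc}. Fix \( p' \), and put \( y = tc(p') \) and \( l_i = \theta_i^\circ(\cdot,p') \). By \eqref{eq:short} we have \( \pi l_1 = \pi l_2 \) near \( p' \). So the product \( l_1\inv l_2 \) is defined near \( p' \) and takes values in the totally disconnected set \( \pi\inv(1_y) \). Its value at \( p' \) is \( 1_y \), and therefore \( l_1 = l_2 \) near \( p' \). Since \( \theta_i = T_{p'} l_i \) on \( T_{p'}P \), this proves uniqueness.

For existence, fix \( p_1 \in P \) and put \( y = tc(p_1) \). On a convex neighborhood of \( p_1 \), the plot \( c \cdot c(p_1)\inv \) lifts to a map \( l \) into \( A^\circ_y \) with \( l(p_1) = 1_y \). By \eqref{eq:pullback}, the morphism \( l^*\omega \) satisfies \eqref{eq:ftc} on a smaller convex neighborhood. By uniqueness, these local solutions glue to a morphism \( Dc \) on \( P \). The two sides of \eqref{eq:ftc} are then homomorphisms on \( P \times P \) which agree near the diagonal, so they are equal.
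\end{proof}

Uniqueness shows that \( D(c \circ f) = f^*Dc \), and that \( Dc = 0 \) if and only if \( c \) is constant. Moreover, given \( \theta \colon TP \to A \) and \( p_0 \in P \), the map
\[ c(p) = \eps\left( \int_{p_0}^p \theta \right) \]
is the only one with \( Dc = \theta \) and \( c(p_0) \) a unit.

\begin{proposition}\label{prop:cover}
\begin{enumerate}[(a)]
\item The rule \( c \mapsto [Dc] \) is a bijection from homotopy classes of paths in \( \CG_x \) starting at \( 1_x \) to \( \Pi_1(A)_x \), and \( \eps[Dc] = c(1) \).
\item The map \( \eps \) is surjective if and only if \( \CG \) is source connected. Its kernel at \( x \) is isomorphic to \( \pi_1(\CG_x,1_x) \).
\item The map \( \eps \) is a local subduction, and its kernel is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By the remarks above, \( D \) is a bijection between paths starting at \( 1_x \) and \( A \)-paths with source \( x \). It is also a bijection between plots \( C \colon \RR^2 \to \CG_x \) with \( C(0,0) = 1_x \) and morphisms \( T\RR^2 \to A \) whose base map sends \( (0,0) \) to \( x \). The plot \( C \) is constant on a line exactly when the pullback of \( DC \) to that line vanishes. Thus homotopies correspond to homotopies. The formula for \( \eps[Dc] \) is \eqref{eq:ftc}.

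(b) This follows from (a), since \( D \) takes the concatenation of loops at \( 1_x \) to the concatenation of \( A \)-paths.

(c) Suppose \( c \) is a germ of a plot of \( \CG \) with \( c(u_0) = \eps(g) \). By Lemma~\ref{lem:factor}, there is a germ \( k \) in \( \Pi_1(A) \) with \( k(u_0) = g \) and \( sk = sc \). Then \( c \cdot \eps(k)\inv = \pi(l) \) with \( l(u_0) \) a unit, and \( \kappa(l)k \) is a lift of \( c \) through \( g \). So \( \eps \) is a local subduction.

The kernel \( \CN \) is a wide normal subgroupoid of isotropy arrows. Lifting the unit section of \( \CG \) gives local sections of \( \CN \to M \) through every point. Finally, let \( c \) be a germ of a plot of \( \CN_x \). By Lemma~\ref{lem:kappa.lifts} we have \( c = \kappa(l)c(u_0) \) with \( l(u_0) = 1_x \). Applying \( \eps \) shows that \( l \) lies in \( \pi\inv(1_x) \). So \( l \) is constant, and so is \( c \).
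\end{proof}

\subsection{Proof of Theorem~\ref{thm:lie2}}
By Proposition~\ref{prop:cover}(b), \( \CG \) is source simply connected exactly when \( \eps \) is bijective. A bijective local subduction is a diffeomorphism, so this holds exactly when \( \eps \) is an isomorphism.

(a) For \( \CG = \Pi_1(A) \) we have \( \pi = \kappa \), so \( \eps \) is the identity.

(b) Let \( \CH \) be a singular Lie groupoid and \( \phi \colon A \to \hLie\,\CH \) a morphism. A homomorphism \( F \colon \Pi_1(A) \to \CH \) satisfies \( \hLie\,F = \phi \) if and only if \( F\kappa = \pi_\CH\phi^\circ \) near the units. By Theorem~\ref{thm:extension} there is exactly one such \( F \). So \( \hLie \) gives a bijection
\begin{equation}\label{eq:adjunction}
\Hom(\Pi_1(A),\CH) \cong \Hom(A,\hLie\,\CH) .
\end{equation}
If \( \CG \) is source simply connected, then \( \eps \) identifies it with \( \Pi_1(A) \), and the asserted bijection follows.

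Conversely, suppose \( \CG \) has this property for all \( \CH \). Then there is a homomorphism \( F \colon \CG \to \Pi_1(A) \) with \( \hLie\,F = \Id_A \). Both \( \eps F \) and \( F\eps \) induce the identity on \( A \). By the hypothesis and \eqref{eq:adjunction}, they are identities. So \( \eps \) is an isomorphism and \( \CG \) is source simply connected.

The adjunction is \eqref{eq:adjunction}. On source simply connected groupoids, \( \hLie \) is fully faithful by (b), and essentially surjective by (a) and Proposition~\ref{prop:weinstein}. \qed

\subsection{Proof of Theorem~\ref{thm:classification}}
Suppose \( \CG \) is source connected. By Proposition~\ref{prop:cover}, \( \eps \) is a surjective local subduction with admissible kernel \( \CN \). It therefore induces an isomorphism \( \Pi_1(A)/\CN \cong \CG \), and \( \pi_1(\CG_x,1_x) \cong \CN_x \).

Conversely, suppose \( \CN \) is admissible, and let \( q \colon \Pi_1(A) \to \CG := \Pi_1(A)/\CN \) be the quotient map. Plots of composable pairs in \( \CG \) lift locally to plots of composable pairs, so \( \CG \) is a diffeological groupoid. It is source connected and its source map is a local subduction, because the same is true of \( \Pi_1(A) \).

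The map \( q \) is a local subduction. Indeed, a germ of a plot of \( \CG \) has some lift \( \tilde c \). We can move \( \tilde c(u_0) \) to any other point of its coset by multiplying on the right by \( \sigma(s\tilde c) \), for a suitable local section \( \sigma \) of \( \CN \to M \). The fibers of \( q \) are the cosets \( g\CN_x \), which are totally disconnected. It follows that \( q\kappa \) is a chart with totally disconnected fibers. By Lemma~\ref{lem:groupoid.chart}, \( \CG \) is a singular Lie groupoid with groupoid chart \( q\kappa \). Hence \( \hLie\,\CG = A \) and \( \eps = q \).

Now let \( \phi \colon A \to B \) be a morphism and \( q' \colon \Pi_1(B) \to \Pi_1(B)/\CN' \) another such quotient. By \eqref{eq:adjunction}, a homomorphism \( F \) between the quotients integrates \( \phi \) if and only if \( Fq = q'\Pi_1(\phi) \). Such an \( F \) exists exactly when \( \Pi_1(\phi)(\CN) \subseteq \CN' \), and it is unique because \( q \) is surjective. Taking \( \phi = \Id_A \) shows that \( \CN \) is determined by the quotient. \qed

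\subsection{Proof of Theorem~\ref{thm:hilbert}}
A diffeological group of finite dimension is quasi-étale by Proposition~\ref{prop:group}, and so it is a singular Lie group. The converse is part of Theorem~\ref{thm:recognition}.

If \( \mathfrak g \) is a Lie algebra, Theorem~\ref{thm:lie2} identifies \( \Pi_1(\mathfrak g) \) with the simply connected Lie group integrating \( \mathfrak g \). By Theorem~\ref{thm:classification}, every connected singular Lie group is a quotient of such a group by a totally disconnected normal subgroup. Conversely, a quotient of a connected Lie group is connected and has finite dimension. \qed

\section{Proof of Theorem~\ref{thm:maximal}}\label{sec:maximal}
Let \( \CG \in \mathbf{S} \) and put \( A = L\CG \). We will produce a groupoid chart \( A^\circ \to \CG \), using the hypothesis only for the Lie groupoids \( U \times P \times P \) with \( P \) a convex domain. These are source simply connected.

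By hypothesis, every smooth family \( \theta \colon U \times TP \to A \) equals \( L\widehat\theta \) for a unique homomorphism \( \widehat\theta \colon U \times P \times P \to \CG \). Since \( L \) is a functor, this assignment commutes with restriction to a point of \( U \) and with pullback in \( P \). So Lemma~\ref{lem:rule} gives a homomorphism \( \Psi \colon \Pi_1(A) \to \CG \), covering the identity, with
\[ \Psi\left( \int_{p'}^p \theta \right) = \widehat\theta(p,p') . \]
Put \( \pi = \Psi\kappa \). Note that \( \theta \) vanishes whenever \( \widehat\theta \) is constant, because a constant homomorphism factors through the one-point groupoid. We now check the hypotheses of Lemma~\ref{lem:groupoid.chart}.

First, the fibers of \( \pi \) are totally disconnected. Suppose \( l \colon \RR \to A^\circ \) is a curve in one of them. It lies in a source fiber, so we can form \( \theta = l^*\omega \). By \eqref{eq:pullback},
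\[ \widehat\theta(p,p') = \pi(l(p))\,\pi(l(p'))\inv \]
is constant. Hence \( l^*\omega = 0 \), and \( l \) is constant.

Second, \( \pi \) lifts plots at the units. Let \( c \colon (U,u_0) \to (\CG,1_x) \) be a germ. As \( \CG \) has finite type, there is a chart \( \rho \colon W \to \CG \) with \( \rho(e) = 1_x \) for some \( e \). Lift the unit section to a local section of the submersion \( s\rho \) through \( e \). After shrinking, we can identify \( W \) with \( M' \times \RR^r \), where \( M' \) is a neighborhood of \( x \), in such a way that
\[ e = (x,0), \qquad s\rho(z,v) = z, \qquad \rho(z,0) = 1_z . \]
Lift \( c \) to a germ \( (z(u),v(u)) \) through \( e \), and define
\[ \gamma(u,\tau) = \rho(z(u),\tau v(u)), \qquad \Gamma(u,\tau,\tau') = \gamma(u,\tau)\,\gamma(u,\tau')\inv . \]
After shrinking \( U \), the map \( \Gamma \) is a homomorphism \( U \times \RR \times \RR \to \CG \). So \( L\Gamma \) is a smooth family of \( A \)-paths \( a_u \), and
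\[ \Psi[a_u] = \Gamma(u,1,0) = c(u) . \]
Since \( v(u_0) = 0 \), the homomorphism \( \Gamma(u_0,\cdot,\cdot) \) is constant and \( a_{u_0} = 0 \). By Lemma~\ref{lem:kappa.lifts}, we have \( [a_u] = \kappa(l(u)) \) for a germ \( l \) with \( l(u_0) = 1_x \). Thus \( c = \pi l \).

By Lemma~\ref{lem:groupoid.chart}, \( \CG \) is a singular Lie groupoid with groupoid chart \( \pi \). This identifies \( \hLie\,\CG \) with \( L\CG \).

It remains to check naturality. Suppose \( F \colon \CG \to \CG' \) is a morphism in \( \mathbf{S} \) and \( \phi = LF \). Functoriality of \( L \) gives \( F\widehat\theta = \widehat{\phi\theta} \), so that \( F\Psi = \Psi'\,\Pi_1(\phi) \), where \( \Psi' \) is constructed from \( \CG' \). Composing with \( \kappa \), we get \( F\pi = \pi'\phi^\circ \) near the units. By Theorem~\ref{thm:villatoro}(b), this means that \( \hLie\,F = LF \). \qed

\begin{remark}\label{rem:sharp}
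The theorem fails without the finite type hypothesis. Add to \( \LieGrpd \) the groupoid \( \CG \grpd \RR \) of Example~\ref{ex:pinched}. Let \( L\CG \) be the zero algebroid over \( \RR \), and send every homomorphism into or out of \( \CG \) to the zero bundle map over its base map.

The source fibers of \( \CG \) are totally disconnected, so a homomorphism from a Lie groupoid \( \CK \) to \( \CG \) sends the identity component of each source fiber to a unit. This makes \( L \) a functor. It also shows that, for source connected \( \CK \), such homomorphisms correspond to smooth functions on the base which are constant on orbits. These are exactly the morphisms \( \Lie\,\CK \to L\CG \). So \( L \) satisfies the remaining hypotheses of Theorem~\ref{thm:maximal}, although \( \CG \) is not a singular Lie groupoid.
\end{remark}

\begin{thebibliography}{CMS20}

\bibitem[AB24]{AB24}
L.~Aintablian and C.~Blohmann, \emph{Differentiable groupoid objects and their abstract Lie algebroids}, arXiv:2412.19697.

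\bibitem[AM85]{AM85}
R.~Almeida and P.~Molino, \emph{Suites d'Atiyah et feuilletages transversalement complets}, C. R. Acad. Sci. Paris Sér. I Math. \textbf{300} (1985), 13--15.

\bibitem[AS09]{AS09}
I.~Androulidakis and G.~Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. \textbf{626} (2009), 1--37.

\bibitem[CF03]{CF03}
M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem[CMS20]{CMS20}
A.~Cabrera, I.~M\u{a}rcu\c{t} and M.~A. Salazar, \emph{On local integration of Lie brackets}, J. Reine Angew. Math. \textbf{760} (2020), 267--293.

\bibitem[FM20]{FM20}
R.~L. Fernandes and D.~Michiels, \emph{Associativity and integrability}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5057--5110.

\bibitem[GP57]{GP57}
A.~M. Gleason and R.~S. Palais, \emph{On a class of transformation groups}, Amer. J. Math. \textbf{79} (1957), 631--648.

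\bibitem[IZ07]{IZ07}
P.~Iglesias-Zemmour, \emph{Dimension in diffeology}, Indag. Math. (N.S.) \textbf{18} (2007), 555--560.

\bibitem[IZ13]{IZ13}
P.~Iglesias-Zemmour, \emph{Diffeology}, Mathematical Surveys and Monographs 185, American Mathematical Society, 2013.

\bibitem[JV26]{JV26}
P.~Joshi and J.~Villatoro, \emph{On the holonomy of Lie algebroids}, arXiv:2608.19399.

\bibitem[MM02]{MM02}
I.~Moerdijk and J.~Mr\v{c}un, \emph{On integrability of infinitesimal actions}, Amer. J. Math. \textbf{124} (2002), 567--593.

\bibitem[MX00]{MX00}
K.~C.~H. Mackenzie and P.~Xu, \emph{Integration of Lie bialgebroids}, Topology \textbf{39} (2000), 445--467.

\bibitem[Ra\'z18]{Raz18}
P.~Ra\'zny, \emph{The solution of Hilbert's fifth problem for transitive groupoids}, arXiv:1805.03066.

\bibitem[TrZ26]{TrZ26}
N.~Tribouillard and M.~Zambon, \emph{Holonomy groupoids of singular subalgebroids in the non-integrable case}, arXiv:2611.18160.

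\bibitem[TZ06]{TZ06}
H.-H. Tseng and C.~Zhu, \emph{Integrating Lie algebroids via stacks}, Compos. Math. \textbf{142} (2006), 251--270.

\bibitem[Vil23]{Vil23}
J.~Villatoro, \emph{On the integrability of Lie algebroids by diffeological spaces}, arXiv:2309.07258.

\bibitem[Zhu07]{Zhu07}
C.~Zhu, \emph{Lie II theorem for Lie algebroids via higher groupoids}, arXiv:math/0701024.

\end{thebibliography}

\end{document}
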